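\documentclass[a4paper]{article}

\usepackage{amsmath}
\usepackage{amssymb}
\usepackage{amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\C}{{\mathbb C}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\Slr}{\mathfrak{sl}_{r+1}}
\newcommand{\Ind}{\operatorname{Ind}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\gr}{\operatorname{gr}}
\newcommand{\Des}{\operatorname{Des}}
\newcommand{\des}{\operatorname{des}}

\begin{document}
\begin{center}
{\large\bf Laurent polynomials and the symmetric coinvariant algebra at a
double point}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
Let $A=\C[x,y]/(xy)$. Kuwabara found the $S_n$-module structure of the quotient
of $A^{\otimes n}$ by the ideal generated by its invariants of positive degree.

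We give a short elementary proof of his theorem. Viewing $A^{\otimes n}$ as the
associated graded ring of a Laurent polynomial ring, we reduce the theorem to
counting descents of words. The proof also gives a monomial basis of the quotient.
\end{abstract}

\section{Introduction}
\label{sec:introduction}
Dividing $\C[x_1,\dots,x_n]$ by the ideal generated by the symmetric polynomials
without constant term, one obtains the regular representation of $S_n$
(\cite{Chev}). With two sets of variables, the same construction gives the
permutation module on parking functions, twisted by the sign (\cite{Haiman}).

Feigin and Loktev \cite{FL} considered this construction for the coordinate ring
$A$ of any affine variety $M$ with a base point $0$. Their symmetric coinvariant
algebra is
\[
 R_n=A^{\otimes n}_{S_n}=A^{\otimes n}/J_n,
\]
where the ideal $J_n$ is generated by the $S_n$-invariants that vanish at
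$(0,\dots,0)$. They showed that $R_n$ determines the local Weyl module
$W_M(\{0\}_{n\omega_1})$ of $\Slr\otimes A$ as an $\Slr$-module. Here $\omega_1$
is the highest weight of $V_{r+1}=\C^{r+1}$.

From now on $A=\C[x,y]/(xy)$, the base point is the double point, and $n\geq1$.
Our purpose is to give a simpler proof of the following theorem.

\begin{theorem}[Kuwabara \cite{Kuw}]
\label{thm:main}
Let $L_{(1,1)}$ be the sign representation of $S_2$. As an $S_n$-module,
\[
 R_n\simeq\C[S_n]\oplus(n-1)\Ind^{S_n}_{S_2}L_{(1,1)}.
\]
\end{theorem}

It has the following consequence. In both statements the second summand is
absent when $n=1$.

\begin{proposition}[\cite{Kuw}]
\label{prop:weyl}
As an $\Slr$-module,
\[
 W_M(\{0\}_{n\omega_1})\simeq V_{r+1}^{\otimes n}\oplus
 (n-1)\left(V_{r+1}^{\otimes n-2}\otimes\wedge^2V_{r+1}\right).
\]
\end{proposition}

The only earlier proof of Theorem~\ref{thm:main} known to us is Kuwabara's. It
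starts from theorems of Chevalley and Weyl and introduces a two-parameter family
of auxiliary quotients of $A^{\otimes n}$. These are bounded from below by the
orbit method of Garsia and Procesi \cite{GP}, and from above by two inductions.
They are then related to a filtration of $R_n$ by short exact sequences, whose
exactness is proved with regular sequences. None of these steps is used below.
From representation theory we need only complete reducibility, Frobenius
reciprocity and Young's rule.

Here is an outline. For a set $X$ of words forming one $S_n$-orbit, we write down
a basis of $(\C[z_1^{\pm1},\dots,z_n^{\pm1}]\otimes\C X)^{S_n}$. By its very
definition, the elementary symmetric polynomials in the $z_i$, and those in the
$z_i^{-1}$, send basis vectors to basis vectors. Now $A^{\otimes n}$ is an
associated graded ring of the Laurent polynomial ring. After passing to it, the
generators of $J_n$ send each basis vector to a basis vector or to zero. Taking
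coinvariants therefore just deletes some of the basis vectors. A word $c$ with
$\des(c)$ descents leaves $1+\des(c)$ of them, so
\begin{equation}
\label{eq:count}
 \dim(R_n\otimes\C X)^{S_n}=\sum_{c\in X}\bigl(1+\des(c)\bigr).
\end{equation}
The term $1$ accounts for $\C[S_n]$, and each of the $n-1$ possible positions of
a descent accounts for one copy of $\Ind^{S_n}_{S_2}L_{(1,1)}$.

The basis is of a well-known kind. Descent monomials go back to Steinberg
\cite{St}, who worked with Laurent polynomials, and to Garsia and Stanton
\cite{GS}. For their symmetrizations, and for the leading term argument applied
to their products with symmetric polynomials, see Allen \cite{Al1} and Adin,
Brenti and Roichman \cite{ABR}. Versions indexed by words are discussed in
\cite{Sz}. The works closest to ours in method are those of Allen \cite{Al2},
Allen, Cox and Warrington \cite{ACW}, and Adin, Remmel and Roichman \cite{ARR}.
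They construct bases of descent type for Garsia--Haiman modules which are
quotients of $A^{\otimes n}$, and \cite{Al2,ACW} already order the monomials of
$A$ like the integers. What we add is the use of the Laurent polynomial ring to
obtain the exact multiplication rule \eqref{eq:rule}, with no lower terms. This
gives spanning and linear independence in $R_n$ at the same time, although
$A^{\otimes n}$ is not free over its invariants for $n\geq2$.

Section~\ref{sec:preliminaries} fixes notation. Section~\ref{sec:laurent}
introduces the Laurent polynomials, and Section~\ref{sec:basis} constructs the
basis. Theorem~\ref{thm:main} is deduced in Section~\ref{sec:structure}, and
Proposition~\ref{prop:weyl} in Section~\ref{sec:weyl}.

\section{Preliminaries}
\label{sec:preliminaries}
We write
\[
 A^{\otimes n}=\C[x_1,\dots,x_n,y_1,\dots,y_n]/(x_1y_1,\dots,x_ny_n),
\]
and denote by $e_k$ and $f_k$ the $k$-th elementary symmetric polynomials in the
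$x_i$ and in the $y_i$ respectively. By complete reducibility, taking
$S_n$-invariants is an exact functor.

A \emph{word} is a sequence $c=(c_1,\dots,c_n)$ of positive integers. We put
\[
 \Des(c)=\{k \mid 1\leq k<n,\ c_k>c_{k+1}\},\qquad \des(c)=\#\Des(c).
\]
The group $S_n$ acts on words, and on $\Z^n$, by permuting positions. For an
orbit $X$ of words, $\C X$ is the permutation module with basis $X$. The next
lemma is standard.

\begin{lemma}
\label{lemma:young}
A finite-dimensional $S_n$-module $U$ is determined up to isomorphism by the
numbers $\dim(U\otimes\C X)^{S_n}$, where $X$ runs over the orbits of words.
\end{lemma}
\begin{proof}
For a partition $\mu$ of $n$, let $L_\mu$ be the corresponding irreducible module
and let $X_\mu$ consist of the words in which each letter $i$ occurs $\mu_i$
times. Young's rule (\cite[\S\S2.4, 2.11]{Sagan}) states that
$\C X_\mu\simeq\bigoplus_\lambda K_{\lambda\mu}L_\lambda$, where the Kostka matrix
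$(K_{\lambda\mu})$ is unitriangular. Since $\C X_\mu$ is self-dual,
\[
 \dim(U\otimes\C X_\mu)^{S_n}
 =\sum_\lambda K_{\lambda\mu}\dim\Hom_{S_n}(L_\lambda,U).
\]
These equations determine the multiplicities in $U$.
\end{proof}

\section{The algebra $A^{\otimes n}$ and Laurent polynomials}
\label{sec:laurent}
Let $B=\C[z_1^{\pm1},\dots,z_n^{\pm1}]$. For $a\in\Z^n$ put
$z^a=z_1^{a_1}\cdots z_n^{a_n}$ and $|a|=\sum_i|a_i|$. Let $F_dB$ be the span of
the $z^a$ with $|a|\leq d$. This is an increasing, $S_n$-stable algebra
filtration. In $\gr B=\bigoplus_d F_dB/F_{d-1}B$, the product of the classes of
$z^a$ and $z^b$ is zero if $a_ib_i<0$ for some $i$, and is the class of $z^{a+b}$
otherwise. The monomials of $A^{\otimes n}$ multiply in the same way. Hence
\[
 \gr B=A^{\otimes n}
\]
as algebras with $S_n$-action, where $x_i$ and $y_i$ are the classes of $z_i$ and
$z_i^{-1}$.

For $0\leq k\leq n$, let $v_k=(1,\dots,1,0,\dots,0)\in\Z^n$ have $k$ ones, and let
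$E_k$ be the $k$-th elementary symmetric polynomial in $z_1,\dots,z_n$. Note that
$E_n=z_1\cdots z_n$ is invertible. We call the $2n$ vectors $v_k$ and
$v_{n-k}-v_n$ $(1\leq k\leq n)$ \emph{steps}. For a step $s$, let
$G_s\in F_{|s|}B$ be the sum of the distinct monomials in the orbit of $z^s$, and
let $g_s$ be its class in $\gr_{|s|}B$. Explicitly,
\begin{equation}
\label{eq:steps}
\begin{array}{lll}
 G_s=E_k, & g_s=e_k & \text{for } s=v_k,\\[2pt]
 G_s=E_{n-k}E_n^{-1},\quad & g_s=f_k\quad & \text{for } s=v_{n-k}-v_n.
\end{array}
\end{equation}

\section{A basis of the invariants}
\label{sec:basis}
In this section we fix an orbit $X$ of words and study
\[
 \widetilde N=(B\otimes\C X)^{S_n},\qquad N=(A^{\otimes n}\otimes\C X)^{S_n}.
\]
Put $F_d\widetilde N=(F_dB\otimes\C X)^{S_n}$. By exactness, $\gr\widetilde N=N$.

The \emph{terms} $z^a\otimes c$ $(a\in\Z^n,\ c\in X)$ form a basis of
$B\otimes\C X$. Using the lexicographic order on vectors and words, we declare
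$z^a\otimes c>z^{a'}\otimes c'$ if $a>a'$, or if $a=a'$ and $c<c'$. With the
lexicographic order on the monomials of $B$, the leading term of the product of
an element of $B$ and an element of $B\otimes\C X$ is the product of their
leading terms.

Call a pair $(a,c)$ \emph{sorted} if $z^a\otimes c$ is the largest term in its
$S_n$-orbit. This means that $a_1\geq\dots\geq a_n$, with $a_k>a_{k+1}$ for every
$k\in\Des(c)$. Equivalently, in the unique expansion
\begin{equation}
\label{eq:expand}
 a=\rho(c)+m_1v_1+\dots+m_nv_n,\qquad
 \rho(c)=\sum_{k\in\Des(c)}v_k,\quad m_k\in\Z,
\end{equation}
we have $m_1,\dots,m_{n-1}\geq0$. There is no condition on $m_n$.

For a sorted pair, let $O_{a,c}$ be the sum of the distinct terms in the orbit of
$z^a\otimes c$, and define
\[
 P_{a,c}=E_1^{m_1}\cdots E_n^{m_n}\,O_{\rho(c),c}\in\widetilde N.
\]
The leading monomial of $E_k$ is $z^{v_k}$, so the leading term of $P_{a,c}$ is
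$z^a\otimes c$. If $s$ is a step, then $(a+s,c)$ is again sorted, and
\eqref{eq:steps} gives
\begin{equation}
\label{eq:shift}
 G_sP_{a,c}=P_{a+s,c}.
\end{equation}

\begin{definition}
A step $s$ \emph{reduces} a sorted pair $(a,c)$ if $(a-s,c)$ is sorted and
$|a|=|a-s|+|s|$. A sorted pair is \emph{reduced} if no step reduces it.
\end{definition}

\begin{lemma}
\label{lemma:reduced}
The reduced pairs are the pairs $(\rho(c)-jv_n,\,c)$ with $c\in X$ and
$0\leq j\leq\des(c)$.
\end{lemma}
\begin{proof}
Let $(a,c)$ be sorted and expand $a$ as in \eqref{eq:expand}. Suppose that $m_k>0$
for some $k<n$. Then $a_k>a_{k+1}$, so $a_k>0$ or $a_{k+1}<0$. In the first case
$a_1,\dots,a_k$ are positive and $v_k$ reduces the pair. In the second case
$a_{k+1},\dots,a_n$ are negative and $v_k-v_n$ reduces it.

Otherwise $a=\rho(c)-jv_n$ for some $j\in\Z$, and the only steps $s$ for which
$(a-s,c)$ is sorted are $\pm v_n$. One of these reduces the pair exactly when the
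entries of $a$ are all positive or all negative. The smallest entry is $a_n=-j$
and the largest is $a_1=\des(c)-j$, so this happens exactly when $j<0$ or
$j>\des(c)$.
\end{proof}

\begin{proposition}
\label{prop:basis}
For every sorted pair, $P_{a,c}\in F_{|a|}\widetilde N$. The classes
$p_{a,c}\in\gr_{|a|}\widetilde N$ of these elements form a basis of $N$. Those
with $(a,c)$ not reduced form a basis of $\sum_{k=1}^n(e_kN+f_kN)$.
\end{proposition}
\begin{proof}
If $(a,c)$ is reduced, then $P_{a,c}=E_n^{-j}O_{\rho(c),c}=O_{a,c}$ by
Lemma~\ref{lemma:reduced}. If $s$ reduces $(a,c)$, then $P_{a,c}=G_sP_{a-s,c}$ by
\eqref{eq:shift}. The first assertion follows by induction on $|a|$.

The $O_{a,c}$ with $(a,c)$ sorted and $|a|\leq d$ form a basis of the
finite-dimensional space $F_d\widetilde N$. The $P_{a,c}$ with the same indices
lie in this space and have distinct leading terms, so they also form a basis of
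it. As this holds for every $d$, the $p_{a,c}$ form a basis of $N$.

Finally, taking classes of degree $|a|+|s|$ in \eqref{eq:shift}, we get
\begin{equation}
\label{eq:rule}
 g_s\,p_{a,c}=
 \begin{cases}
  p_{a+s,c} & \text{if } |a+s|=|a|+|s|,\\
  0 & \text{if } |a+s|<|a|+|s|.
 \end{cases}
\end{equation}
Thus $g_sN$ is spanned by the basis vectors indexed by the pairs that $s$ reduces.
Since the $g_s$ are the $e_k$ and the $f_k$, the last assertion follows.
\end{proof}

\section{The structure of $R_n$}
\label{sec:structure}
We now apply Proposition~\ref{prop:basis} to all the orbits $X$.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
First let $X$ consist of one constant word $c$. Then $N=(A^{\otimes n})^{S_n}$,
and the only reduced pair is $(0,c)$. By Proposition~\ref{prop:basis}, every
invariant without constant term lies in $\sum_k(e_kN+f_kN)$. Hence $J_n$ is
generated by the $e_k$ and the $f_k$.

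For an arbitrary orbit $X$, exactness now gives
\[
 (R_n\otimes\C X)^{S_n}=N\Big/\sum_{k=1}^n(e_kN+f_kN).
\]
By Proposition~\ref{prop:basis}, the $p_{a,c}$ with $(a,c)$ reduced give a basis
of this space, and Lemma~\ref{lemma:reduced} yields \eqref{eq:count}. Taking for
$X$ a free orbit, we see in particular that $R_n$ is finite-dimensional.

Let $U=\C[S_n]\oplus(n-1)\Ind^{S_n}_{S_2}L_{(1,1)}$, and let $\tau_k$ be the
transposition $(k,k+1)$. For any finite-dimensional $S_n$-module $Y$, Frobenius
reciprocity gives an isomorphism, natural in $Y$,
\begin{equation}
\label{eq:frob}
 (U\otimes Y)^{S_n}\simeq Y\oplus(n-1)\{w\in Y\mid\tau_1w=-w\}.
\end{equation}
Take $Y=\C X$. The $(-1)$-eigenspace of $\tau_k$ has the basis $c-\tau_kc$, where
$c$ runs over the words in $X$ with $k\in\Des(c)$. Its dimension does not depend
on $k$, because the $\tau_k$ are conjugate. Therefore
\[
 \dim(U\otimes\C X)^{S_n}
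 =\#X+\sum_{k=1}^{n-1}\#\{c\in X\mid k\in\Des(c)\}
 =\sum_{c\in X}\bigl(1+\des(c)\bigr).
\]
This agrees with \eqref{eq:count}, so $R_n\simeq U$ by Lemma~\ref{lemma:young}.
\end{proof}

The proof also provides an explicit basis.

\begin{corollary}
\label{cor:monomials}
The algebra $R_n$ has a basis consisting of the distinct monomials among
\[
 \prod_{\substack{d\in\Des(c)\\ d<k}}(x_{c_1}\cdots x_{c_d})
 \prod_{\substack{d\in\Des(c)\\ d\geq k}}(y_{c_{d+1}}\cdots y_{c_n}),
\]
where $c$ is a permutation of $(1,\dots,n)$ and $1\leq k\leq n$.
\end{corollary}
\begin{proof}
Let $X$ be the orbit of $(1,\dots,n)$. Taking the coefficient of this word is an
isomorphism $(R_n\otimes\C X)^{S_n}\to R_n$. For a reduced pair, it sends
$p_{a,c}$ to the class of $z_{c_1}^{a_1}\cdots z_{c_n}^{a_n}$. The entries of
$\rho(c)$ take exactly the values $0,\dots,\des(c)$, so the reduced pairs are
those with
\[
 a=\rho(c)-\rho(c)_k\,v_n
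  =\sum_{\substack{d\in\Des(c)\\ d<k}}v_d
  +\sum_{\substack{d\in\Des(c)\\ d\geq k}}(v_d-v_n)
\]
for some $k$. The two sums have disjoint supports, and they give the two products
in the statement.
\end{proof}

For a fixed $k$, these are the $k$-th descent monomials of \cite{ARR}, where they
are shown to form a basis of the Garsia--Haiman module of the hook
$(n-k+1,1^{k-1})$. Corollary~\ref{cor:monomials} says that the union of these $n$
sets of monomials is a basis of $R_n$.

\section{The local Weyl module}
\label{sec:weyl}
For completeness we include the application to Weyl modules, following
\cite{FL,Kuw}. Write $\Slr=\mathfrak n_+\oplus\mathfrak h\oplus\mathfrak n_-$.
Among the $\Slr$-integrable $(\Slr\otimes A)$-modules generated by a vector which
is killed by $\mathfrak n_+\otimes A$, and on which $h\otimes Q$
$(h\in\mathfrak h,\ Q\in A)$ acts by $n\omega_1(h)Q(0)$, there is one of which all
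the others are quotients. This is $W_M(\{0\}_{n\omega_1})$.

\begin{theorem}[Feigin and Loktev \cite{FL}]
\label{thm:FL}
As an $\Slr$-module, $W_M(\{0\}_{n\omega_1})$ is isomorphic to
$(R_n\otimes V_{r+1}^{\otimes n})^{S_n}$.
\end{theorem}

\begin{proof}[Proof of Proposition~\ref{prop:weyl}]
By Theorems~\ref{thm:main} and~\ref{thm:FL}, the Weyl module is the left side of
\eqref{eq:frob} for $Y=V_{r+1}^{\otimes n}$. That isomorphism commutes with $\Slr$
by naturality, and the $(-1)$-eigenspace of $\tau_1$ on $Y$ is
$\wedge^2V_{r+1}\otimes V_{r+1}^{\otimes n-2}$.
\end{proof}

\end{document}
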